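\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Gt}{\widehat{G}'_{\mathrm{temp}}}

\begin{document}

\title[Wave packets and the tempered support]{Wave Packets and the Tempered Support of $L^2(X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E46, 22E45, 43A85}
\keywords{Orbit Method, Plancherel Measure, Tempered Representation, Momentum Map, Wave Packet}

\begin{abstract}
Let $G$ be a real reductive algebraic group acting transitively on a manifold $X$. Harris and Weich proved that, on the regular semisimple set, the coadjoint orbits of the tempered representations in $L^2(X)$ are asymptotic to the image of the momentum map. We give a short proof, which uses no wave front sets and needs no invariant density on $X$. It consists in estimating the norm of a wave packet operator twice, once on $X$ and once in an irreducible representation.
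\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a real reductive algebraic group, $\fg$ its Lie algebra, and $\widehat{G}$ its unitary dual. According to the orbit method, elements of $\widehat{G}$ should correspond to coadjoint orbits in $i\fg^*=\op{Hom}_{\mathbb{R}}(\fg,i\mathbb{R})$. This is a theorem on the set $\Gt$ of irreducible tempered representations with regular infinitesimal character: the character of $\sigma\in\Gt$ is given by the Fourier transform of one orbit $\cO_\sigma$ \cite{Ro78}, \cite{Ro80}, \cite{Du82}.

Now let $X$ be a homogeneous space for $G$, and let $L^2(X)$ be the space of square integrable half densities on $X$. When $X$ has an invariant density, this is the usual space of functions. Write $\op{supp}L^2(X)\subset\widehat{G}$ for the support of its Plancherel measure. The classical counterpart of this set is the image of the momentum map,
\[
\mu(iT^*X)=\bigcup_{x\in X} i(\fg/\fg_x)^*\subset i\fg^*,
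\]
where $\fg_x$ is the Lie algebra of the stabilizer of $x$.

The two sets can be compared at infinity. The \emph{asymptotic cone} $\op{AC}(S)$ of $S\subset i\fg^*$ consists of $0$ and of all $\xi$ such that $S$ has unbounded intersection with every open cone around $\xi$. It is closed, and for $\xi\neq0$,
\begin{equation}\label{eq:AC}
\xi\in\op{AC}(S)\iff h_k^2\eta_k\to\xi\ \text{ for some }\eta_k\in S\text{ and }h_k\downarrow0.
\end{equation}
Let $(i\fg^*)'$ be the open set of regular semisimple elements.

\begin{theorem}\label{thm:main}
For every homogeneous space $X$ of a real reductive algebraic group $G$,
\[
\op{AC}\Bigg(\bigcup_{\sigma\in\op{supp}L^2(X)\cap\Gt}\cO_\sigma\Bigg)\cap(i\fg^*)'=\overline{\mu(iT^*X)}\cap(i\fg^*)'.
\]
\end{theorem}

For $X$ with an invariant density, this is the main theorem of Harris and Weich \cite[Theorem 1.1]{HW17}. They also treat spaces without one under a hypothesis on the semisimple elements of $\fg_x$, and the inclusion $\supset$ holds in general by \cite[Corollary 1.2]{Ha18}.

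Their proof passes through Howe's wave front set \cite{Ho81} and is spread over three papers. The wave front set of $L^2(X)$ is bounded from below in \cite{HHO16} and from above in \cite{HW17}. That of a direct integral of tempered representations is computed in \cite{HHO16}, using integrals of characters over the spectrum. The remaining spectrum is handled in \cite{Ha18}, by expanding nontempered characters as integrals over complex contours. The extension to singular orbits by Harris and Oshima \cite{HO22} follows a similar plan.

We use none of these results. We work with operator norms, which are suprema over the support, so only one irreducible representation has to be considered at a time. No character is integrated over the spectrum, and no nontempered character appears. The inputs from representation theory are the character formula that defines $\cO_\sigma$ and three textbook facts: the Harish-Chandra isomorphism, the bound on $K$-multiplicities, and the Langlands classification. We do not reprove the variants in \cite{HW17} concerning singular directions, vector bundles, or the singular spectrum.

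\section{Wave Packets in a Lie Group Representation}\label{sec:packets}

Let $\pi$ be a unitary representation of a Lie group $G$, and fix an inner product on $\fg$. For $\xi\in i\fg^*$, $\psi\in C_c^\infty(\fg)$ and small $h>0$, define
\[
T^\pi_{h,\xi}(\psi)=\int_{\fg}\psi(Y)\,e^{-\xi(Y)/h}\,\pi(\exp hY)\,dY.
\]
Its norm is at most $\|\psi\|_{L^1}$. One may think of it as selecting the frequencies within distance $h^{-1}$ of $h^{-2}\xi$. As usual, a subset of $C_c^\infty(\fg)$ is called \emph{bounded} if its members are supported in a common compact set and their derivatives of each order are uniformly bounded.

Our first result says that in $L^2(X)$ these operators detect the momentum image.

\begin{theorem}\label{thm:geometric}
Let $X$ be a homogeneous space for a Lie group $G$, and let $\pi=L^2(X)$.
\begin{enumerate}[\upshape(i)]
\item If $\xi\in\mu(iT^*X)$, there is an even $\psi\in C_c^\infty(\fg)$ with $\|T^\pi_{h,\xi}(\psi)\|\geq1/2$ for all small $h$.
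\item For every $N$ we have $\|T^\pi_{h,\xi}(\psi)\|=O(h^N)$, uniformly for $\psi$ in a bounded set and $\xi$ in a compact set disjoint from $\overline{\mu(iT^*X)}$.
\end{enumerate}
\end{theorem}

The second says that in an irreducible representation they detect the orbit.

\begin{theorem}\label{thm:spectral}
Let $G$ be a real reductive algebraic group. Suppose $\xi\in(i\fg^*)'$, $\sigma_k\in\widehat{G}$, and $h_k\downarrow0$.
\begin{enumerate}[\upshape(i)]
\item If $\inf_k\|T^{\sigma_k}_{h_k,\xi}(\psi)\|>0$ for some $\psi\in C_c^\infty(\fg)$, then, along a subsequence, $\sigma_k\in\Gt$ and $\op{dist}(\xi,h_k^2\cO_{\sigma_k})\to0$.
\item If $\sigma_k\in\Gt$ and $\xi_k\in h_k^2\cO_{\sigma_k}$ converges to $\xi$, then there are an integer $r$ and a bounded sequence $\psi_k\in C_c^\infty(\fg)$ with $\|T^{\sigma_k}_{h_k,\xi_k}(\psi_k)\|\geq h_k^r$ for large $k$.
\end{enumerate}
\end{theorem}

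Several ideas in the proofs are borrowed. Wave packets at this scale go back to C\'ordoba and Fefferman \cite{CF78} and Folland \cite{Fo89}, and they are combined with the character formula in \cite{HHO16}. Testing a representation by operator norms is due to Howe \cite{Ho81}. Nelson and Venkatesh \cite{NV21} develop a full symbol calculus for operators like ours and compute traces from the character formula; Lemma~\ref{lem:calculus} is an elementary substitute for the little of it that we need. Budde and Weich \cite{BW21} replaced integrated characters by uniform estimates in irreducible representations for nilpotent groups. The choice of a direction in $\fg_x$ at each point $x$ comes from \cite[Section 3]{HW17}, although we use it in a pointwise inequality instead of an integration by parts. Finally, the observation that nontempered unitary representations have nearly singular infinitesimal character is taken from \cite[Section 2]{Ha18}.

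Sections~\ref{sec:geometric} and \ref{sec:spectral} prove the two theorems, and Section~\ref{sec:applications} deduces Theorem~\ref{thm:main}.

\section{Proof of Theorem \ref{thm:geometric}}\label{sec:geometric}

We abbreviate $T=T^\pi_{h,\xi}$ and put $E(Y)=e^{-\xi(Y)/h}\pi(\exp hY)$. These operators are unitary, and $T(\psi)=\int\psi(Y)E(Y)\,dY$. Let $\xi$ and $\psi$ range over bounded sets and $h$ over small positive numbers. A test function depending on these data will be called \emph{controlled} if it stays in a bounded subset of $C_c^\infty(\fg)$.

\begin{lemma}\label{lem:calculus}
Let $\pi$ be any unitary representation of $G$. Let $u\in\mathcal{U}(\fg_\CC)$ have degree at most $m$, and let $p$ be its symbol of degree $m$, a polynomial on $\fg_\CC^*$. There are controlled functions $\psi'$ and $\psi''$, independent of $\pi$, such that
\begin{align}
h^{2m}\,d\pi(u)\,T(\psi)&=p(\xi)\,T(\psi)+h\,T(\psi'),\label{eq:derivative}\\
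T(\psi)^*\,T(\psi)&=T(\psi'').\label{eq:product}
\end{align}
\end{lemma}

\begin{proof}
The function $\log(\exp Z\exp Y)-Z-Y$ vanishes to second order at the origin. So for $Z,Y$ in a fixed ball and small $h$,
\[
\exp(hZ)\exp(hY)=\exp(hY'),\qquad Y'=Z+Y+hR(h,Z,Y),
\]
where $R$ is smooth up to and including $h=0$. Hence $E(Z)E(Y)=e^{\xi(R)}E(Y')$. The map $Y\mapsto Y'$ is inverted by replacing $Z$ with $-Z$, and changing variables gives
\[
E(Z)\,T(\psi)=T(\psi_Z),\qquad \psi_Z(Y')=\psi(Y)\,e^{\xi(R(h,Z,Y))}\left|\det\frac{\partial Y}{\partial Y'}\right|.
\]
No negative power of $h$ occurs in $\psi_Z$. Thus $\psi_Z$ and its derivatives in $Z$ are controlled, uniformly for $Z$ in the ball.

Since $T(\psi)^*=\int\overline{\psi(-Z)}E(Z)\,dZ$, integration in $Z$ gives \eqref{eq:product}. Differentiation at $Z=0$ gives
\begin{equation}\label{eq:first}
\big(h^2d\pi(Z)-\xi(Z)\big)T(\psi)=h\,T\Big(\tfrac{d}{ds}\big|_{s=0}\psi_{sZ}\Big),
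\end{equation}
and \eqref{eq:derivative} follows by induction on $m$.
\end{proof}

Now let $\pi=L^2(X)$, and identify half densities with functions by means of any smooth positive density on $X$. On $C_c^\infty(X)$ we then have
\[
d\pi(Z)=-Z_X+c_Z,
\]
where $Z_X$ is the vector field generated by $Z$ and $c_Z=-\frac12\op{div}Z_X$ is a real function.

\begin{proof}[Proof of Theorem \ref{thm:geometric}(i)]
Suppose $\xi$ vanishes on $\fg_x$. Choose a smooth $\phi\colon X\to i\mathbb{R}$ with $(Z_X\phi)(x)=-\xi(Z)$ for all $Z\in\fg$. In coordinates $y$ centered at $x$, put $a_h(y)=a(y/h)$ for a fixed nonzero test function $a$, and let $v=a_he^{\phi/h^2}$. Then
\[
\big(h\,d\pi(Z)-h^{-1}\xi(Z)\big)v=\Big[-h^{-1}\big(Z_X\phi+\xi(Z)\big)a_h-hZ_Xa_h+hc_Za_h\Big]e^{\phi/h^2}.
\]
The bracket is supported in a ball of radius $O(h)$ about $x$, and there it is $O(|Z|)$. Since $\|v\|^2\asymp h^{\dim X}$, the left side has norm at most $C|Z|\|v\|$. The operator on the left generates the unitary group $s\mapsto E(sZ)$, so $\|E(Z)v-v\|\leq C|Z|\|v\|$. If $\psi\geq0$ is even, has integral one, and is supported in $|Z|\leq1/(2C)$, we obtain $\|T(\psi)v-v\|\leq\|v\|/2$.
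\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}(ii)]
Let $\delta>0$ be the distance from the compact set to $\mu(iT^*X)$. For each $x\in X$ there is then a unit vector $Z\in\fg_x$ with $|\xi(Z)|\geq\delta$. The field $Z_X$ vanishes at $x$, while $c_Z(x)$ is real and $\xi(Z)$ is imaginary. Therefore, for $f\in C_c^\infty(X)$,
\[
\delta|f(x)|\leq\big|\big(h^2d\pi(Z)f-\xi(Z)f\big)(x)\big|\leq\sum_j\big|\big(h^2d\pi(Z_j)f-\xi(Z_j)f\big)(x)\big|,
\]
where $\{Z_j\}$ is a fixed orthonormal basis of $\fg$. Apply this to $f=T(\psi)v$ with $v\in C_c^\infty(X)$ and take $L^2$ norms. By \eqref{eq:first},
\[
\|T(\psi)\|\leq\frac{h}{\delta}\sum_j\|T(\psi_j)\|
\]
with controlled $\psi_j$. Iterating $N$ times proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:spectral}}\label{sec:spectral}

We may assume that $G$ is connected. Indeed, the restriction of $\sigma\in\widehat{G}$ to the identity component is a finite sum of conjugate irreducible representations. They are tempered with regular infinitesimal character exactly when $\sigma$ is, and then $\cO_\sigma$ is the union of their orbits. For (i), keep a summand on which the operator norm is largest. For (ii), keep one whose orbit contains $h_k^{-2}\xi_k$.

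\subsection{Standard facts}
Put $\mathcal{F}[\varphi](\eta)=\int_\fg\varphi(Y)e^{\eta(Y)}dY$. For $\sigma\in\Gt$, let $\beta_\sigma$ be the Liouville measure on $\cO_\sigma$. Rossmann's character formula \cite{Ro78}, \cite{Ro80} (see also \cite[Section 6]{NV21}) states that
\[
\op{Tr}\int_\fg\varphi(Y)\sigma(\exp Y)\,dY=\int_{\cO_\sigma}\mathcal{F}[\varphi/J]\,d\beta_\sigma
\]
for smooth $\varphi$ supported in a neighborhood of $0$ that does not depend on $\sigma$. Here $J$ is the square root of the Jacobian of $\exp$. With $J_h(Y)=J(hY)$, this reads
\begin{equation}\label{eq:trace}
\op{Tr}T^\sigma_{h,\xi}(\psi)=\int_{\cO_\sigma}\mathcal{F}[\psi/J_h]\Big(\frac{h^2\eta-\xi}{h}\Big)\,d\beta_\sigma(\eta).
\end{equation}

Next, let $K\subset G$ be maximal compact. Each $\kappa\in\widehat{K}$ occurs in $\sigma\in\widehat{G}$ at most $\dim\kappa$ times \cite[Theorem 8.1]{Kn86}. Let $\Delta$ be the nonnegative Casimir element of $K$, acting on $\kappa$ by the scalar $\Delta_\kappa$. Fix $u=(1+\Delta)^l$, with $l$ so large that $C_0=\sum_\kappa(\dim\kappa)^2(1+\Delta_\kappa)^{-l}$ is finite. Then $d\sigma(u)^{-1}$ has trace norm at most $C_0$, and so
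\begin{equation}\label{eq:tracebound}
|\op{Tr}T^\sigma_{h,\xi}(\psi)|\leq C_0\|d\sigma(u)T^\sigma_{h,\xi}(\psi)\|.
\end{equation}

Finally, we use the Langlands classification in the following form. Real parts of functionals on $\fb_\CC$ are taken with respect to $\fb$.
\begin{enumerate}
\item[(L)] \emph{There are finitely many Cartan subalgebras $\fb\subset\fg$ and a constant $C$ with the following property. The infinitesimal character of each $\sigma\in\widehat{G}$ has a representative $\Lambda$ in one of the spaces $\fb_\CC^*$ such that $|\op{Re}\Lambda|\leq C$, and such that $\op{Re}\Lambda=0$ only if $\sigma$ is tempered.}
\end{enumerate}
To see this, write $\sigma$ as the Langlands quotient attached to a Levi subgroup $MA$, a tempered representation $\tau$ of $M$, and $\nu\in\mathfrak{a}_\CC^*$ \cite[Theorem 8.54]{Kn86}. It is tempered if $\op{Re}\nu=0$, and its infinitesimal character is $\Lambda=\Lambda_\tau+\nu$. Since $\tau$ lies in a representation unitarily induced from a discrete series \cite[Theorem 8.53]{Kn86}, we may take $\Lambda_\tau$ purely imaginary on a Cartan subalgebra of $\mathfrak{m}$. Thus $\op{Re}\Lambda=\op{Re}\nu$. Some matrix coefficient of $\sigma$ is asymptotic to $e^{\nu-\rho}$ in the positive chamber of $\mathfrak{a}$ \cite[Lemma 7.23]{Kn86}. It is bounded along the ray through $\op{Re}\nu$, which gives the familiar estimate $|\op{Re}\nu|\leq|\rho|$.

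\subsection{The measure of a ball}
One inequality will serve in both parts of the theorem. We write $B(\eta,s)$ for the ball in $i\fg^*$ with center $\eta$ and radius $s$.

\begin{lemma}\label{lem:ball}
There are an integer $r$ and a controlled function $\psi$ such that, for all $\sigma\in\Gt$, all $\xi$ in a given bounded set, and all small $h$,
\[
\beta_\sigma\big(B(h^{-2}\xi,h^{-1})\big)\leq h^{-r}\|T^\sigma_{h,\xi}(\psi)\|.
\]
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(\fg)$ with $\mathcal{F}[\chi]\geq0$ everywhere and $\mathcal{F}[\chi]\geq1$ on the unit ball; a multiple of the convolution square of a narrow even bump function will do. By \eqref{eq:trace}, the left side is at most $\op{Tr}T^\sigma_{h,\xi}(\chi J_h)$. Now apply \eqref{eq:tracebound} and \eqref{eq:derivative}, with $r=4l$.
\end{proof}

Taking $\xi=0$ shows that $\beta_\sigma(B(0,s))=O(s^r)$ as $s\to\infty$, uniformly in $\sigma$. Hence
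\begin{equation}\label{eq:growth}
\sup_{\sigma\in\Gt}\int_{\cO_\sigma}(1+|\eta|)^{-r-1}d\beta_\sigma(\eta)<\infty.
\end{equation}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}(i)]
Write $T_k=T^{\sigma_k}_{h_k,\xi}$. We pass to subsequences freely. In particular, the representatives $\Lambda_k$ given by (L) may be assumed to lie in a single space $\fb_\CC^*\subset\fg_\CC^*$. Let $W$ be its complex Weyl group.

We first show that $\sigma_k\in\Gt$. Let $p$ be a homogeneous invariant polynomial of degree $m$ on $\fg_\CC^*$. The Harish-Chandra isomorphism provides a central element of $\mathcal{U}(\fg_\CC)$, of degree $m$ and with symbol $p$, that acts on $\sigma_k$ by $p(\Lambda_k)$. By \eqref{eq:derivative},
\[
|p(h_k^2\Lambda_k)-p(\xi)|\,\|T_k(\psi)\|=O(h_k).
\]
So $p(h_k^2\Lambda_k)\to p(\xi)$ for every such $p$. As $\fb_\CC^*\to\fb_\CC^*/W$ is proper, we may assume that $h_k^2\Lambda_k$ converges to some $\Lambda$. This limit is conjugate to $\xi$ under the complex adjoint group. Hence $\Lambda$ is regular, and so is $\Lambda_k$ for large $k$.

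Being unitary, $\sigma_k$ is isomorphic to its Hermitian dual. Thus $-\overline{\Lambda_k}=w\Lambda_k$ for some $w\in W$, which we may take independent of $k$. Then
\[
\Lambda_k-w\Lambda_k=2\op{Re}\Lambda_k,
\]
and the right side is bounded by (L). Multiplying by $h_k^2$ and taking the limit gives $w\Lambda=\Lambda$. Therefore $w=1$, so $\op{Re}\Lambda_k=0$ and $\sigma_k$ is tempered.

It remains to locate the orbit. Suppose that $|h_k^2\eta-\xi|\geq\delta>0$ for all $\eta\in\cO_{\sigma_k}$ and infinitely many $k$. For these $k$ and $\eta$ we also have $|h_k^2\eta-\xi|\geq c\,h_k^2(1+|\eta|)$ with a fixed $c>0$. Fourier transforms of controlled functions are uniformly rapidly decreasing. So \eqref{eq:product} and \eqref{eq:trace} give
\begin{align*}
\|T_k(\psi)\|^2\leq\op{Tr}T_k(\psi'')&\leq C\int_{\cO_{\sigma_k}}\Big(\frac{h_k}{|h_k^2\eta-\xi|}\Big)^{2r+3}d\beta_{\sigma_k}(\eta)\\
&\leq\frac{C\,h_k}{\delta^{r+2}c^{r+1}}\int_{\cO_{\sigma_k}}(1+|\eta|)^{-r-1}d\beta_{\sigma_k}(\eta).
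\end{align*}
By \eqref{eq:growth} this tends to zero, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}(ii)]
Near the regular element $\xi$, the coadjoint orbits foliate $i\fg^*$ by leaves of some dimension $2d$, with smoothly varying positive Liouville densities. So for large $k$, the orbit through $\xi_k$ has Liouville measure at least $c\,h_k^{2d}$ in $B(\xi_k,h_k)$, with $c>0$ fixed. Dilation by $h_k^{-2}$ multiplies Liouville measure by $h_k^{-2d}$. Hence
\[
\beta_{\sigma_k}\big(B(h_k^{-2}\xi_k,h_k^{-1})\big)\geq c.
\]
Apply Lemma~\ref{lem:ball} and divide its test function by $c$.
\end{proof}

\section{Applications}\label{sec:applications}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi=L^2(X)$, and let $S$ be the union of orbits in the statement. For small $h$ we have $T^\pi_{h,\xi}(\psi)=\pi(f)$ with $f\in C_c^\infty(G)$ independent of the representation. The norm of a direct integral of operators is the essential supremum of their norms, and $\sigma\mapsto\|\sigma(f)\|$ is lower semicontinuous on $\widehat{G}$ \cite[Proposition 3.3.2]{Di77}. Consequently
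\begin{equation}\label{eq:sup}
\|T^\pi_{h,\xi}(\psi)\|=\sup_{\sigma\in\op{supp}\pi}\|T^\sigma_{h,\xi}(\psi)\|.
\end{equation}
The origin lies in both $\op{AC}(S)$ and $\mu(iT^*X)$, so consider a nonzero $\xi\in(i\fg^*)'$.

Suppose $\xi\in\mu(iT^*X)$, and let $h_k\downarrow0$. By Theorem~\ref{thm:geometric}(i) and \eqref{eq:sup}, there are $\psi$ and $\sigma_k\in\op{supp}\pi$ with $\|T^{\sigma_k}_{h_k,\xi}(\psi)\|\geq1/3$ for large $k$. Theorem~\ref{thm:spectral}(i) and \eqref{eq:AC} give $\xi\in\op{AC}(S)$. Since $\op{AC}(S)$ is closed and $(i\fg^*)'$ is open, the inclusion $\supset$ follows.

Suppose $\xi\in\op{AC}(S)$. By \eqref{eq:AC}, there are $h_k\downarrow0$, $\sigma_k\in\op{supp}\pi\cap\Gt$ and $\xi_k\in h_k^2\cO_{\sigma_k}$ with $\xi_k\to\xi$. Theorem~\ref{thm:spectral}(ii) and \eqref{eq:sup} give $\|T^\pi_{h_k,\xi_k}(\psi_k)\|\geq h_k^r$ for a bounded sequence $\psi_k$. By Theorem~\ref{thm:geometric}(ii), this forces $\xi\in\overline{\mu(iT^*X)}$.
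\end{proof}

Although it was not needed above, the wave front set formula of \cite[Theorem 2.1]{HW17} also follows, again without an invariant density. Recall that $\op{WF}(\pi)$ is the closure of the union of the wave front sets at the identity of the matrix coefficients of $\pi$, together with $0$.

\begin{corollary}
For every homogeneous space $X$ of a Lie group $G$,
\[
\op{WF}(L^2(X))=\overline{\mu(iT^*X)}.
\]
\end{corollary}

\begin{proof}
Let $\pi=L^2(X)$, and let $\psi\in C_c^\infty(\fg)$ be even with nonzero integral and $\psi(0)\neq0$. By Folland's criterion \cite[Theorem 3.22]{Fo89}, a nonzero $\xi$ lies outside the wave front set at the identity of $\langle\pi(\cdot)v,v'\rangle$ if and only if $\langle T^\pi_{h,\eta}(\psi)v,v'\rangle=O(h^N)$ for all $N$, uniformly for $\eta$ near $\xi$. So Theorem~\ref{thm:geometric}(ii) gives the inclusion $\subset$. If $\xi\notin\op{WF}(\pi)$, the uniform boundedness principle gives $\|T^\pi_{h,\xi}(\psi)\|=O(h)$. The function in Theorem~\ref{thm:geometric}(i) can be chosen of this kind, so $\xi\notin\mu(iT^*X)$. Since $\op{WF}(\pi)$ is closed, the inclusion $\supset$ follows.
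\end{proof}

\end{document}
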